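\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sma}{\wedge}
\newcommand{\hE}[1]{\widehat{E(#1)}}
\newcommand{\BR}{B\mathscr{A}}
\newcommand{\CP}{\mathbb{CP}^\infty}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
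\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\gr}{gr}

\title{Non-uniqueness of Morava $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the moduli space of $S$-algebra structures on $K(n)$ with its Honda formal group. It is connected if $n=1$ and $p$ is odd, it has countably infinitely many components if $n=1$ and $p=2$, and it has $2^{\aleph_0}$ components if $n\geq 2$. This corrects a theorem of Angeltveit. With exactly one exception, every component is simply connected. We also count the $S$-algebra structures on $2$-periodic Morava $K$-theory over any finite field, and disprove Angeltveit's finiteness conjecture. The main new tool is a $p$-adic analytic invariant of an algebra structure, its set of critical values.
\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p$ and a height $n\geq 1$. We count the $S$-algebra structures on the Morava $K$-theory spectrum $K(n)$, identifying two structures when a self-equivalence of $K(n)$ carries one to the other. Robinson \cite{Ro} constructed uncountably many $A_\infty$ structures on $K(n)$, and the main theorem of Angeltveit's paper \cite[Theorem A]{An} states that they are all equivalent in this sense. We show that this holds when $n=1$ and $p$ is odd, and in no other case.

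We keep the formal group of $K(n)$ fixed. The same spectrum carries other forms of the Honda formal group, and admitting them would disconnect the moduli space for a trivial reason. So let $\hE{n}$ be the completed Johnson--Wilson spectrum, let $I=(p,v_1,\ldots,v_{n-1})$, and let $\BR^S(K(n))$ be the space of $S$-algebras $A$ which admit a map of homotopy ring spectra $\hE{n}\to A$ inducing an isomorphism $\hE{n}_*/I\cong A_*$. Every $A_\infty$ refinement of the usual multiplication on $K(n)$ is of this kind. Our space is a union of components of the one in \cite{An}, so the negative statements below apply to that space as well.

\begin{mainthm}\label{thm:A}
The number of path components of $\BR^S(K(n))$ is
\[
\begin{cases}
1 & \text{if $n=1$ and $p$ is odd},\\
\aleph_0 & \text{if $n=1$ and $p=2$},\\
2^{\aleph_0} & \text{if $n\geq 2$}.
\end{cases}
\]
\end{mainthm}

We also describe the components. Let $\BR^{\hE{n}}(K(n))$ be the moduli space of $\hE{n}$-algebra structures on $K(n)$. The group $1+p\bZ_p$, which is $\bZ_2^\times$ when $p=2$, acts on it through the Adams operations $\psi^\lambda$.

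\begin{mainthm}\label{thm:B}
The forgetful map $\BR^{\hE{n}}(K(n))\to\BR^S(K(n))$ is a principal covering for the discrete group $1+p\bZ_p$.
\begin{enumerate}
\item Every component of $\BR^S(K(n))$ is simply connected, except for one component when $(p,n)=(2,1)$. That component has fundamental group $1+8\bZ_2$.
\item For $i\geq 1$ and any basepoint, $\pi_{2i+1}\BR^S(K(n))=0$, and $\pi_{2i}\BR^S(K(n))$ has a complete filtration whose associated graded is the degree $2i-2$ part of the ideal
\[ (q_0,\ldots,q_{n-1})\subset K(n)_*[q_0,\ldots,q_{n-1}],\qquad |q_j|=-2p^j. \]
\end{enumerate}
\end{mainthm}

Thus, apart from one structure on $K(1)$ at the prime $2$, every $S$-algebra automorphism of $K(n)$ is homotopic to the identity.

Now let $K_n$ be the $2$-periodic Morava $K$-theory of a formal group $\Gamma$ of height $n$ over a finite field $k$. Define $\BR^S(K_n)$ as above, with Morava $E$-theory in place of $\hE{n}$. Angeltveit conjectured that $K_n$ has only finitely many $S$-algebra structures \cite[Conjecture 7.1]{An}. If $n=1$ and $k=\bF_p$, the Frobenius endomorphism of $\Gamma$ is $p\alpha$ for a unit $\alpha\in\bZ_p^\times$, and $\alpha=1$ for the multiplicative group.

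\begin{mainthm}\label{thm:C}
The space $\BR^S(K_n)$ has $2^{\aleph_0}$ components unless $n=1$ and $k=\bF_2$. In that case it has $\aleph_0$ components if $\alpha\equiv 1\pmod 8$, four if $\alpha\equiv 5\pmod 8$, and two if $\alpha\equiv 3\pmod 4$.
\end{mainthm}

In particular the conjecture fails for the Honda formal group at every prime and height. We do not treat infinite residue fields.

We use two methods. The first is a count. The $\hE{n}$-algebra structures form an iterated torsor under the spaces of homogeneous polynomials in $q_0,\ldots,q_{n-1}$ of degree $-2$. For $n\geq 2$ these spaces have unbounded dimension, while a procyclic group can remove at most one dimension at each stage. This already refutes uniqueness for $n\geq 2$. The same count can be made in the spectral sequence of \cite{An}: for odd $p$, the only possible source of differentials into the diagonal is the group of multiplicative automorphisms of $K(n)$, and for degree reasons this group is just $1+p\bZ_p$. Remark \ref{rem:gap} locates the gap in the proof given there.

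Counting says nothing about stabilizers, and it does not settle the case of $K(1)$. The second method does both. We write an algebra structure as a Thom spectrum over a torus and attach to it a $p$-adic analytic function, its potential. The critical values of the potential depend only on the algebra, and $\psi^\lambda$ divides them by $\lambda$. The main calculation shows that they do not all vanish unless $(p,n)=(2,1)$.

Several ingredients are due to others. The uniqueness obstructions, and the fact that there are uncountably many $\hE{n}$-algebra structures, are in \cite{Ro,AnTHH,An}. We recover them from the Postnikov theory of Dugger and Shipley \cite{DuSh}, and we use no result of \cite{An}. Barthel and Pstr\k{a}gowski \cite[\S 2]{BaPs} note that a Morava $K$-theory lifts canonically to an algebra over $E$-theory. The description by Thom spectra over tori is due to Hopkins and Lurie \cite[\S 3]{HoLu}; see also \cite{BSS}. The idea of encoding a multiplication on a quotient by a power series comes from Lazarev's work on differential graded algebras \cite{La}, and our terminology is borrowed from matrix factorizations. Baker and Lazarev \cite[\S 3]{BaLa} posed the classification problem at height one, and conjectured uniqueness over $S$ for $p=2$.

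\subsection{Organization}
In \S\ref{s:moduli} we describe the moduli spaces over $E$, $\hE{n}$ and $S$, and carry out the count. In \S\ref{s:cv} we define critical values. We estimate them for $K(n)$ in \S\ref{s:Kn}, and at height one in \S\ref{s:one}. In \S\ref{s:proof} we prove Theorems \ref{thm:A} and \ref{thm:B}, and in \S\ref{s:2periodic} we prove Theorem \ref{thm:C}. Throughout, algebras are associative and moduli spaces are the maximal subgroupoids of the relevant $\infty$-categories.

\section{The moduli space of algebra structures}\label{s:moduli}
Let $E$ be the Morava $E$-theory of $(k,\Gamma)$, so that
\[ E_*=\mathbb{W}k[[u_1,\ldots,u_{n-1}]][u^{\pm1}],\qquad |u|=2. \]
Put $u_0=p$, $\fm=(u_0,\ldots,u_{n-1})\subset E_0$ and $K_*=E_*/\fm$. The group $\bG=\mathrm{Aut}(k,\Gamma)$ acts on $E$ through commutative $S$-algebra maps \cite{GoHo}. An element $\lambda$ of the central subgroup $\bZ_p^\times$ acts by the Adams operation $\psi^\lambda$, which is multiplication by $\lambda^j$ on $E_{2j}$.

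Suppose $\Gamma$ is the Honda formal group over $k=\bF_{p^n}$. Then $\bG$ contains the finite groups $\mu=k^\times$ and $F=\mu\rtimes\mathrm{Gal}(k/\bF_p)$, and $\hE{n}=E^{hF}\to E$ is a faithful $F$-Galois extension with $IE_*=\fm E_*$.

For $R=E$ or $R=\hE{n}$ we write $I$ for the maximal homogeneous ideal of $R_*$. A \emph{residue algebra} over $R$ is an $R$-algebra $A$ whose unit induces an isomorphism $R_*/I\cong A_*$. These are the points of $\BR^R(R/I)$.

\subsection{Ground ring $E$}
Let $\ft$ be the $k$-linear dual of $\fm/\fm^2$, and put
\[ V_j=\Sym^j_k(\ft)\otimes_k K_{2j-2},\qquad X=\pi_0\BR^E(K_n). \]

\begin{prop}\label{prop:tower}
There is a $\bG$-equivariant tower of finite sets $\cdots\to X_2\to X_1=*$ with limit $X$. The map $X_j\to X_{j-1}$ is onto, and its fibers are $V_j$-torsors, compatibly with the action of $\bG$. The odd homotopy groups of $\BR^E(K_n)$ vanish, and for $i\geq1$ the group $\pi_{2i}$ has a complete filtration with quotients $\Sym^s(\ft)\otimes K_{2s+2i-2}$, $s\geq1$.
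\end{prop}

\begin{proof}
Let $e$ be the connective cover of $E$, and let $\cX_j$ be the space of $e$-algebras $c$ whose unit induces an isomorphism $e_*/(\fm,u^j)\cong c_*$. Then $\cX_1$ is contractible, and Postnikov truncation makes the $\cX_j$ into a tower. Its limit is $\BR^E(K_n)$, by taking connective covers in one direction and inverting $u$ in the other. Put $X_j=\pi_0\cX_j$.

Fix $j\geq2$ and $c\in\cX_{j-1}$, and let $M=K_{2j-2}$. Let $\cD$ be the space of Postnikov extensions $c'\to c$ together with an isomorphism $\pi_{2j-2}c'\cong M$. These are square-zero extensions, so $\cD$ is an infinite loop space with
\[ \pi_i\cD=THH_e^{2j-i}(c;M)\qquad(0\leq i\leq 2j-2) \]
and no other homotopy groups; see \cite{DuSh} and \cite[\S7.4.1]{HA}. The unit $e_{2j-2}\to M$ of an extension is the quotient map times a scalar $\nu\in k$. The fiber of $\cX_j\to\cX_{j-1}$ over $c$ consists of the components of $\cD$ with $\nu=1$.

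By the K\"unneth spectral sequence, $\pi_*(Hk\sma_e c^{op})$ is an exterior algebra on $\fm/\fm^2$ in degree $1$ and a class $\sigma$ in degree $2j-1$, which comes from the relation $u^{j-1}=0$. There are no multiplicative extensions, because the only even classes of filtration less than $2$ are the scalars. So the Ext spectral sequence for $THH_e^*(c;k)$ has $E_2$ term $\Sym(\ft)\otimes k[b]$, with $\ft$ in total degree $2$ and $b$ in total degree $2j$, and it collapses. Up to sign, $\nu$ is the value of the additive $k$-invariant on $\sigma$. It is nonzero on $b$ and vanishes on products. Hence $\pi_{2i}\cD=\Sym^{j-i}(\ft)\otimes M$ for $0<i<j$, the odd groups vanish, and there is an exact sequence
\begin{equation}\label{eq:nu}
0\to V_j\to\pi_0\cD\xrightarrow{\ \nu\ }k\to0.
\end{equation}
All of this is natural for $\bG$, since the symmetric powers are spanned by products of classes of degree $2$.

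The fibers in the tower are therefore nonempty and have only even homotopy groups. By induction the same holds for each $\cX_j$, and the long exact sequences break into short ones. There are no $\lim^1$ terms, and the result follows.
\end{proof}

\subsection{Ground ring $\hE{n}$}
Let $\Gamma$ be the Honda formal group over $\bF_{p^n}$.

\begin{cor}\label{cor:descent}
We have $\pi_0\BR^{\hE{n}}(K(n))=X^F=\lim X_j^F$. The map $X_j^F\to X_{j-1}^F$ is onto, and its fibers are torsors under $V_j^F$. This is the group of polynomials in $K(n)_*[q_0,\ldots,q_{n-1}]$ of total degree $-2$ which are homogeneous of degree $j$ in the $q_i$. The components are simply connected, with higher homotopy groups as in Theorem \ref{thm:B}(2).
\end{cor}

\begin{proof}
Galois descent gives $\BR^{\hE{n}}(K(n))=\BR^E(K_n)^{hF}=\lim\cX_j^{hF}$. A semilinear representation of $F$ over $k$ has no higher cohomology, because $\mu$ has order prime to $p$ and the additive form of Hilbert's Theorem 90 applies to the Galois group. This covers all the groups $\pi_i\cD$ and the sequence \eqref{eq:nu}. So the proof of Proposition \ref{prop:tower} goes through for $\cX_j^{hF}$, with each group replaced by its invariants. Finally, $(\fm/\fm^2)\otimes_kK_*$ is obtained from $I/I^2$ by extension of scalars. We let $q_i$ be the dual of $v_i$, with its degree lowered by $2$.
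\end{proof}

\subsection{Ground ring $S$}
\begin{prop}\label{prop:cover}
Let $(R,G)$ be $(E,\bG)$ or $(\hE{n},1+p\bZ_p)$. Then $\BR^R(R/I)\to\BR^S(R/I)$ is a principal covering for the discrete group $G$.
\end{prop}

\begin{proof}
The map is $G$-invariant, so we only need to identify its fiber over an $S$-algebra $A$. Choose a homotopy ring map $R\to A$ inducing $R_*/I\cong A_*$. Since $R_*R$ is flat over $R_*$, the ring map $R\sma R\to R\sma A$ identifies $\Lambda=\pi_*(R\sma A)$ with $R_*R/I$. This ring corepresents isomorphisms between two copies of the formal group, and it is a filtered colimit of finite \'etale $R_*/I$-algebras \cite[Ch.~6]{Ra}, \cite{Re98}.

The graded $R_*/I$-algebra maps $x\colon\Lambda\to R_*/I$ are permuted simply transitively by $G$. For $R=E$ this is the definition of $\bG$. For $R=\hE{n}$ the maps correspond to the strict automorphisms of the Honda formal group law over the \emph{graded} ring $K(n)_*$. These are the formal sums of terms $a_iz^{p^i}$ with $a_0=1$ and $a_i\in\pi_{2p^i-2}K(n)$. That group is zero unless $n\mid i$, so we obtain exactly the series $[\lambda](z)$ with $\lambda\in1+p\bZ_p$.

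As $\Lambda$ is ind-\'etale, each $x$ is the localization of $\Lambda$ at the idempotents which $x$ sends to $1$. Let $R\sma A\to A_x$ be the corresponding Ore localization \cite[\S7.2.3]{HA}. It is initial among $R$-algebra maps inverting these idempotents. The algebra $A_x$ is a residue algebra, and $A\to A_x$ is an equivalence.

A point of the fiber over $A$ is a residue algebra $A'$ with an equivalence of $S$-algebras $A\to A'$. By adjunction this is a map of $R$-algebras $R\sma A\to A'$. It induces some $x$ on homotopy groups, and therefore exhibits $A'$ as $A_x$. So the fiber is the discrete set of all $x$.
\end{proof}

The components of the moduli spaces over $S$ are thus the orbits $X/\bG$ and $X^F/(1+p\bZ_p)$, and their fundamental groups are the stabilizers.

We recall two facts about a compact $p$-adic analytic group \cite{DDMS}. Its subgroups of finite index are open. It also has finite \emph{rank} $\rho$, meaning that every closed subgroup is topologically generated by $\rho$ elements. The first fact shows that the actions on $X_j$ are continuous and that stabilizers of points of $X$ are closed.

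\begin{lemma}\label{lem:count}
Let $G'\subset G$ be an open subgroup of rank $\rho$ which acts trivially on every $V_j$. If $|V_j|>p^\rho$ for infinitely many $j$, then $X/G$ has cardinality $2^{\aleph_0}$. The same holds with $V_j^F$ and $X^F$.
\end{lemma}

\begin{proof}
The stabilizer in $G'$ of a point $c\in X_{j-1}$ acts on the fiber over $c$ by translations, through a homomorphism to the $\bF_p$-vector space $V_j$. The image has at most $p^\rho$ elements. So for infinitely many $j$, every fiber of $X_j/G'\to X_{j-1}/G'$ has at least two elements, and $\lim X_j/G'$ has cardinality $2^{\aleph_0}$. By compactness $X/G'$ maps onto this limit. To finish, note that $|X|\leq2^{\aleph_0}$ and that $X/G'\to X/G$ is finite-to-one.
\end{proof}

\section{Thom spectra and critical values}\label{s:cv}
\subsection{Presentations}
Let $T=(S^1)^N$. A coordinate $t\in\tilde E^0(\CP)$ which restricts to $u$ on $S^2$ gives $E^0(BT)=E_0[[t_1,\ldots,t_N]]$. Let $\ell$ be the logarithm of the formal group law, and let $D_a=\ell'(t_a)^{-1}\partial/\partial t_a$ be the invariant derivations. We write $O(t^j)$ for terms of degree at least $j$ in the $t_a$.

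Let $L=L(T)=[BT,B^2GL_1E]$, written additively, and let $L^j$ be the subgroup of classes that vanish on the $(2j-2)$-skeleton. This filtration is complete. The Atiyah--Hirzebruch spectral sequence collapses, so $L/L^2=(E_0^\times)^N$, and for $j\geq2$ the group $L^j/L^{j+1}$ consists of the forms of degree $j$ in the $t_a$ over $E_0$. We call the image of a class in this quotient its \emph{leading term}.

The $a$-th generator of $\pi_2BT$ and the multiplication of $BT$ give a map $S^2\times BT\to BT$. In any cohomology theory this defines an operator $\partial_a$ of degree $-2$ on the cohomology of $BT$, and these operators commute. For $gl_1E$ we obtain homomorphisms
\[ \partial_a\colon L\to E^0(BT)^\times. \]
The constant terms $\partial_aW(0)$ give the image of $W$ in $L/L^2$. If $\delta\in L^j$ has leading term $f$, with $j\geq2$, then
\begin{equation}\label{eq:lead}
\partial_a\delta=1+\partial f/\partial t_a+O(t^j).
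\end{equation}
Since $E_0$ is torsion free, $W$ is determined by the $\partial_aW$. On a unit $y\in E^0(BT)^\times$ the operator $\partial_b$ is $D_by/y$, so commutativity gives
\begin{equation}\label{eq:closed}
D_b\log\partial_aW=D_a\log\partial_bW.
\end{equation}

Let $M_W$ be the Thom algebra of the loop map $\Omega W\colon T\to BGL_1E$. For a residue algebra $A$, the group $BGL_1E$ acts on $BGL_1A$ by smash product. Taking homotopy orbits gives a fibration
\[ BGL_1A\to Y_A\to B^2GL_1E. \]
Algebra maps $M_W\to A$ are the same as pointed lifts of $W$ to $Y_A$ \cite[Theorem 3.5]{ACB}. We call $W$ \emph{admissible} for $A$ if a lift exists. Since $E_*\to A_*$ is onto, $Y_A$ has only even homotopy groups. They inject into those of $B^2GL_1E$, with image $1+\fm$ in degree $2$ and $\fm E_{2j-2}$ in degree $2j\geq4$. As $BT$ has only even cells, every map from a subcomplex to $Y_A$ extends over $BT$.

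A \emph{presentation} of $A$ is an admissible $W$ with $N=n$ such that the elements $\partial_aW(0)-1$ generate $\fm$. For any $W$ with the latter property, the module $M_W$ is the smash product of the cofibers of these elements. So $M_W$ is a residue algebra, and $W$ is a presentation of $A$ if and only if $M_W\simeq A$. Extending from the $2$-skeleton shows that every $A$ has a presentation, and that we may prescribe the generators $\partial_aW(0)-1$.

\begin{lemma}\label{lem:adm}
Let $W$ be admissible for $A$, and let $j\geq2$.
\begin{enumerate}
\item A form of degree $j$ is the image in $L^j/L^{j+1}$ of $W'-W$, for some admissible $W'\in W+L^j$, if and only if its coefficients lie in $\fm$.
\item If $W''\in W+L^j$ is not admissible, there is an admissible $W'\in W+L^j$ such that the leading term of $W''-W'$ is nonzero modulo $\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be $Y_A$ or $B^2GL_1E$. By evenness, the homotopy classes of maps from the $2i$-skeleton to $Y$ that extend a given class on the $(2i-2)$-skeleton form a torsor under $H^{2i}(BT;\pi_{2i}Y)$. The map on homotopy groups is injective, so lifts of $W$ and $W'$ agree on the $(2j-2)$-skeleton. This gives (1). For (2), use (1) to remove the leading term of $W''-W$ as long as it lies in $\fm$. If this went on forever, the lifts would converge to a lift of $W''$.
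\end{proof}

\subsection{The ring of a lift}
A lift $\tilde W$ of $W$ is a family of twisted free $A$-modules of rank one over $BT$. Their endomorphism algebras form a local system of $E$-algebras with fiber $A$. Let $C(\tilde W)$ be $\pi_0$ of its algebra of sections.

The category of $M_W$-modules is the colimit of the local system of categories classified by $W$ \cite[Theorem D]{CCRY}. So the sections are the endomorphisms of the functor $-\sma_{M_W}A$, which is to say $THH_E(M_W;A)$. In particular $C(\tilde W)$ receives an $E_0$-algebra map from $Z=\pi_0THH_E(A)$, compatibly with restriction to subtori.

\begin{lemma}\label{lem:C}
The ring $C=C(\tilde W)$ is a quotient of $E^0(BT)$ in which every $\partial_aW$ equals $1$. It is a complete regular local ring with $\gr C=k[t_1,\ldots,t_N]$. If $W$ is a presentation, then
\[ Z\cong C=E^0(BT)/(\partial_1W-1,\ldots,\partial_nW-1). \]
\end{lemma}

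\begin{proof}
The spectral sequence $H^*(BT;A_*)$ for the sections collapses, and the one for $E^*(BT)$ maps onto it. This gives the surjectivity and identifies $\gr C$.

Consider the fibration $\Map(BT,Y_A)\to\Map(BT,B^2GL_1E)$. Its boundary map on $\pi_2$ is the map $E^0(BT)^\times\to C^\times$ induced by the unit. The class $\partial_aW$ is the image of a generator of $\pi_2BT$ under the map $BT\to\Map(BT,B^2GL_1E)$ obtained by translating $W$. Translating $\tilde W$ lifts this map, so $\partial_aW$ goes to $1$.

If $W$ is a presentation then $M_W\simeq A$, so $Z\cong C$. The displayed quotient is regular of dimension $n$ and surjects onto $C$, so it equals $C$.
\end{proof}

\subsection{Critical values}
A \emph{point} of a complete local ring is a local homomorphism to the ring of integers of a finite extension of $\bQ_p$ inside $\bar\bQ_p$. Fix a point $\xi$ of $E_0$, and apply it to the coefficients of all power series. Suppose that each $\partial_aW(0)$ lies in $1+\fm$. By \eqref{eq:closed} there is a unique power series $w$ with
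\[ w(0)=0,\qquad D_aw=\log\partial_aW. \]
We call it the \emph{potential} of $W$. It converges on the open unit polydisc, it is additive in $W$, and it is compatible with restriction to subtori. If $W$ is a presentation of $A$, we put
\[ \CV_\xi(A)=\{\,w(\tau) : |\tau_a|<1\text{ and }\partial_aW(\tau)=1\text{ for all }a\,\}\subset\bar\bQ_p. \]

\begin{prop}\label{prop:cv}
The set $\CV_\xi(A)$ is countable and independent of the presentation, and $\CV_\xi(\psi^\lambda A)=\lambda^{-1}\CV_\xi(A)$. If $\tilde W'$ is any lift to $Y_A$, on a torus of any rank, and $z$ is a point of $C(\tilde W')$ over $\xi$, then $w'(z)\in\CV_\xi(A)$.
\end{prop}

\begin{proof}
We begin with the last claim. Let $\tilde W_0$ be a lifted presentation on a torus $T_0$, and let $T'$ be the torus of $\tilde W'$, with coordinates $t'$. The two lifts extend from $BT_0\vee BT'$ to a lift $\tilde W$ on $B(T_0\times T')$. Put $C=C(\tilde W)$. The composite $Z\to C\to C/(t')=C(\tilde W_0)$ is an isomorphism. So $Z[[t']]\to C$ is onto, and it is an isomorphism because both sides are regular of the same dimension.

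View $z\colon C(\tilde W')\to\cO$ as a point of $C$. Define an arc $C\to\cO\langle s\rangle$ which agrees with $z$ on $Z$ and sends $t'$ to $s\,z(t')$. At $s=1$ this is $z$, and at $s=0$ it is a point $z_0$ of $C(\tilde W_0)$. All coordinates along the arc have coefficients in the maximal ideal of $\cO$, so $w$ pulls back to a power series convergent for $|s|\leq1$. Its derivative is zero, since each $\partial_aW$ equals $1$ in $C$. Hence $w'(z)=w_0(z_0)$, which is a critical value of $W_0$. Taking $W'$ to be a second presentation shows that $\CV_\xi(A)$ is well defined.

For each rational power $r<1$ of $p$, the critical points with all $|\tau_a|\leq r$ form an affinoid on which $dw=0$. We are in characteristic zero, so $w$ is constant on each of its finitely many irreducible components. This proves countability.

Finally, $\psi^\lambda W$ is a presentation of $\psi^\lambda A$, and $\partial_a(\psi^\lambda W)(t)=\partial_aW([\lambda]t)$. So its potential is $\lambda^{-1}w([\lambda]t)$.
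\end{proof}

\begin{cor}\label{cor:finite}
If some $\CV_\xi(A)$ has a nonzero element, then the stabilizer of $A\in X$ in $\bZ_p^\times$ is finite.
\end{cor}

\begin{proof}
An infinite closed subgroup of $\bZ_p^\times$ is uncountable.
\end{proof}

\section{Critical values for $K(n)$}\label{s:Kn}
In this section we are in one of two situations.
\begin{itemize}
\item If $n\geq2$, then $\Gamma$ is the Honda formal group over $\bF_{p^n}$. We use the standard $p$-typical coordinate, for which $[p](t)$ is the formal sum of the terms $u_it^{p^i}$, $0\leq i\leq n$, with $u_n=1$.
\item If $n=1$, then $k=\bF_p$ and $\Gamma$ is arbitrary, with Frobenius $\pi=p\alpha$. We use the Lubin--Tate coordinate with $[\pi](t)=\pi t+t^p$, and put $u_1=\alpha^{-1}$.
\end{itemize}
In both cases $\mu=k^\times\subset\bG$ acts by $t\mapsto\zeta t$ and $u_i\mapsto\zeta^{1-p^i}u_i$. Put $R'=E^{h\mu}$. The construction of $Y_A$ and Lemma \ref{lem:adm} work equally well over $R'$, and classes over $R'$ give $\mu$-invariant classes over $E$.

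Let $v$ be the valuation with $v(p)=1$, and put $\epsilon=1/(p^n-1)$. Give $t_a$ \emph{weight} $\epsilon$ and $u_i$ weight $(p^n-p^i)\epsilon$, so that $u_0=p$ has weight $1$. A $\mu$-invariant element of $E^0(BT)$ is a sum of monomials in the $u_i$ and $t_a$, with Teichm\"uller coefficients, of integer weight. The monomials of weight $1$ are the $u_it^J$ with $0\leq i\leq n$ and $|J|=p^i-1$. A monomial of weight $h$ has degree at most $h(p^n-1)$ in the $t_a$.

\subsection{A cannibalistic class}
Let $\lambda=1+p$ if $p$ is odd, and $\lambda=-1$ if $p=2$. The following class deloops a form of the cannibalistic class of Adams and Bott.

\begin{lemma}\label{lem:cannibal}
There is a $\mu$-invariant class $W^\circ\in L(S^1)$ with $\partial W^\circ(0)=\lambda$ and
\[ \partial W^\circ\equiv1+\sum_{i=0}^nu_it^{p^i-1}\quad\text{modulo weight }2. \]
\end{lemma}

\begin{proof}
Sending a vector space $V$ to $E\sma S^V$ defines a $\bG$-equivariant map $ku\to\Sigma gl_1E$, since $\Sigma^2E\simeq E$. Its fiber $Q$ classifies virtual bundles with a Thom class in degree $0$. All three terms of the fiber sequence $gl_1E\to Q\to ku$ have even homotopy groups, so it gives short exact sequences in the cohomology of $\CP$.

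Let $H$ be the canonical line bundle, and let $z\in\widetilde{ku}{}^2(\CP)$ be the class with $\beta z=H-1$, where $\beta$ is the Bott element. Then $\partial z=H$. Lift $z$ to $\tilde z\in\tilde Q^2(\CP)$. Then $\partial\tilde z$ is $H$ together with a Thom class, which has the form $t\,h(t)$ for a unit $h$. The difference $\psi^\lambda\tilde z-\tilde z$ lies in $L(S^1)$, and $\partial$ takes it to the ratio of Thom classes
\[ \frac{[\lambda](t)}{t}\cdot\frac{h([\lambda]t)}{h(t)}. \]
We may assume $h(0)=1$. Let $W^\circ$ be the average of this class over $\mu$, whose order is prime to $p$. The same formula then holds for $\partial W^\circ$, with $h$ now $\mu$-invariant.

Since $\lambda\equiv1+p\pmod{p^2}$, the first factor is congruent to $1+[p](t)/t$ modulo weight $2$, and this is the stated expression. The second factor is $1$ modulo weight $2$, because $h-1$ and $[\lambda](t)/t-1$ both have weight at least $1$.
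\end{proof}

Let $W$ be a $\mu$-invariant element of $\sum_a\mathrm{pr}_a^*W^\circ+L^{p^n}$. By \eqref{eq:lead},
\begin{equation}\label{eq:omega}
\sum_a(\partial_aW-1)\,dt_a\equiv\sum_{i=0}^nu_i\omega_i
\end{equation}
modulo coefficients of weight $2$, where
\[ \omega_i=\sum_at_a^{p^i-1}dt_a\quad(i<n),\qquad\omega_n=\sum_at_a^{p^n-1}dt_a+dg, \]
and $g$ is a form of degree $p^n$ over $\mathbb{W}k$. Put $q=t_1+\cdots+t_N$.

\begin{lemma}\label{lem:estimate}
Suppose that $\Gamma$ is the Honda formal group and $(p,n)\neq(2,1)$. Consider a point at which every $u_i$ and $t_a$ has valuation at least its weight. At this point, modulo elements of valuation greater than $\epsilon+1-n$,
\[ w\equiv\frac{q^{p^n}}{p^n}\quad(p\text{ odd}),\qquad
w\equiv\frac{q^{2^n}}{2^n}\Bigl(1+\frac{u_1q^{2^n}}{4}\Bigr)\quad(p=2). \]
\end{lemma}

\begin{proof}
We have $\partial w/\partial t_a=\ell'(t_a)\log\partial_aW$, and $\ell'$ is integral and $\mu$-invariant. Expand the logarithm and integrate using Euler's identity. This writes $w$ as a sum of terms
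\[ \pm\frac{t_a\,\mathbf m}{r\,m}, \]
where $\mathbf m$ is a product of $r\geq1$ monomials of $\partial_aW-1$ and one monomial of $\ell'(t_a)$, and $m$ is the degree of $t_a\mathbf m$ in the $t$'s. Let $h\geq r$ be the weight of $\mathbf m$.

The terms with $h=1$ add up to $\sum_iu_ip^{-i}\iota\omega_i$, where $\iota$ replaces $dt_a$ by $t_a$. The $i$-th summand has valuation at least $\epsilon+1-i$, and $\iota\omega_n\equiv q^{p^n}\pmod p$. So these terms contribute $q^{p^n}/p^n$.

If $h\geq2$ then $m<hp^n$, so $v(m)\leq n-1+\lceil\log_ph\rceil$. The term has valuation at least $\epsilon+h-v(r)-v(m)$, and so it is negligible as soon as
\begin{equation}\label{eq:ineq}
h-v(r)-\lceil\log_ph\rceil\geq1.
\end{equation}
For odd $p$ this always holds. For $p=2$ it holds unless $(r,h)$ is $(2,2)$, $(2,3)$, $(4,4)$ or $(4,5)$.

In these four cases, a product in which the $r$ monomials are not all equal occurs with even multiplicity, which restores \eqref{eq:ineq}. In the remaining terms $\mathbf m$ is $\mathbf n^r$ or $\mathbf n^ru_1t_a$ with $\mathbf n$ of weight $1$, because $\ell'(t)\equiv1+u_1t$ modulo weight $2$. If $\mathbf m=\mathbf n^r$ then $m$ is odd, and if $\mathbf m=\mathbf n^4u_1t_a$ then $v(m)=1$. Both kinds of term have valuation at least $\epsilon+1$. If $\mathbf m=\mathbf n^2u_1t_a$ and $\mathbf n$ occurs in $u_i\omega_i$, then $m=2^{i+1}$ and the valuation is at least $\epsilon+1-i$. Only $i=n$ matters, and those terms contribute $u_1(\iota\omega_n)^2/2^{n+2}\equiv u_1q^{2^{n+1}}/2^{n+2}$.
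\end{proof}

\subsection{Nonvanishing}
\begin{prop}\label{prop:nonzero}
Let $n\geq2$ and $A\in X^F$. Then some $\CV_\xi(A)$ has a nonzero element.
\end{prop}

\begin{proof}
Take $N=n+1$ and work first over $R'$. There the fiber $BGL_1A$ has no homotopy in degrees strictly between $1$ and $2p^n-1$. So $\sum_a\mathrm{pr}_a^*W^\circ$ lifts to $Y_A$ over the $(2p^n-2)$-skeleton. Extend this lift over $BT$ and pass to $E$. We obtain a $\mu$-invariant lift $\tilde W$ of a class $W$ that satisfies \eqref{eq:omega}.

The group $\mu$ acts on $C=C(\tilde W)$. For $i<n$, the element $u_i$ lies in the maximal ideal of $C$ and has character $\zeta^{1-p^i}$. So in $C$ we have
\[ u_i=g_i(t)+\text{terms of higher degree}, \]
where $g_i\in k[t]$ is a form of degree $p^n-p^i$, possibly zero. Since $\partial_aW=1$ in $C$, the part of \eqref{eq:omega} in degree $p^n-1$ gives
\[ g_0\omega_0+\cdots+g_{n-1}\omega_{n-1}+\omega_n=0\quad\text{in }\Omega^1_{k[t]}. \]
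Put $\Omega=\omega_0\wedge\cdots\wedge\omega_{n-1}$. It follows that $\omega_1\wedge\cdots\wedge\omega_n=\pm g_0\Omega$.

We claim that $q^p$ does not divide $g_0$; in particular $g_0\neq0$. Recall the Cartier operator $\cC$ on closed forms \cite[Theorem 7.2]{Ka}. It is multiplicative, it kills exact forms, and it satisfies $\cC(f^p\eta)=f\,\cC(\eta)$ and $\cC(t^{pm-1}dt)=t^{m-1}dt$. So $\cC(\omega_i)=\omega_{i-1}$ for $1\leq i\leq n$, and hence
\[ \cC(g_0\Omega)=\pm\Omega. \]
If $q^p$ divided $g_0$, then $q$ would divide $\Omega$. But the coefficient of $dt_1\wedge\cdots\wedge dt_n$ in $\Omega$ is $\det(t_a^{p^i-1})$. This is a nonzero polynomial that does not involve $t_{n+1}$, so $q$ does not divide it. The claim follows.

If $p=2$ the claim also shows that $g_0^2+g_1q^{2^n}\neq0$. Otherwise $q^{2^{n-1}}$ would divide $g_0$, and $n\geq2$. So we can choose $\bar\tau\in\bar\bF_p^{\,N}$ at which $q$ and $g_0$ are nonzero, and at which $g_0^2+g_1q^{2^n}$ is nonzero if $p=2$. Let $\tau$ be its Teichm\"uller lift.

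By Lemma \ref{lem:C} we have $C=\mathbb{W}k[[t]]/(p-P(t))$, where $P=O(t^{p^n-1})$ and its part of degree $p^n-1$ lifts $g_0$. By Weierstrass preparation the equation $p=P(\varpi\tau)$ has a solution with $v(\varpi)=\epsilon$. Setting $t=\varpi\tau$ defines a point $z$ of $C$. At this point $u_i/\varpi^{p^n-p^i}$ is integral and reduces to $g_i(\bar\tau)$, so Lemma \ref{lem:estimate} applies.

The term $q^{p^n}/p^n$ has valuation exactly $\epsilon+1-n$. For $p=2$ the extra factor reduces to $1+g_1q^{2^n}/g_0^2$ evaluated at $\bar\tau$, which is nonzero. Hence $w(z)\neq0$, and Proposition \ref{prop:cv} finishes the proof.
\end{proof}

\begin{cor}\label{cor:free}
For $n\geq2$ the group $1+p\bZ_p$ acts freely on $X^F$.
\end{cor}

\begin{proof}
Stabilizers are finite by Corollary \ref{cor:finite}, so it remains to consider $\psi^{-1}$ for $p=2$. Comparing the $\partial_a$ shows that $\psi^{-1}W=-[-1]^*W$, and the Thom algebra of this class is $M_W^{op}$. So if $\psi^{-1}$ fixes $A$, then $A\simeq A^{op}$ as $\hE{n}$-algebras.

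The $\hE{n}$-linear self-maps of $K(n)$ form an exterior algebra over $K(n)_*$ on classes of degree $1-2^{i+1}$, $0\leq i<n$. Its degree zero part is $\bF_2$. So the equivalence is homotopic to the identity, and $A$ is homotopy commutative. This is impossible, because a homotopy commutative ring spectrum in which $2=0$ is a sum of Eilenberg--Mac\,Lane spectra \cite{Wu}.
\end{proof}

\section{Height one}\label{s:one}
Let $n=1$ and $k=\bF_p$, with $\pi=p\alpha$ and $t$ as in \S\ref{s:Kn}. Now $E_0=\bZ_p$, and we omit $\xi$ from the notation.

\begin{lemma}\label{lem:rezk}
For $W\in L(T)$ with potential $w$, the series
\[ f_W(t)=w(t)-\frac{w([\pi]t)}{p\pi} \]
has coefficients in $\bZ_p$. For $j\geq3$, the map $\delta\mapsto f_\delta$ is a bijection from $L^j$ to the integral series of order at least $j$, and it preserves leading terms modulo $p$.
\end{lemma}

\begin{proof}
Rezk's logarithm is a map of spectra $gl_1E\to E$. On a unit $y$ it is given by $\frac1p\log(y^p/\psi y)$, where $\psi$ is the power operation lifting Frobenius \cite[Theorem 1.9]{Re06}. On $E^0(\CP)$ the operation $\psi$ is an endomorphism of the formal group lifting Frobenius, so it is $[\pi]$. Let $f\in\tilde E^2(BT)$ be the logarithm of $W$. Maps of spectra commute with $\partial_a$, and $D_a\psi=\pi\psi D_a$. So
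\[ D_af=(1-\psi/p)D_aw=D_af_W, \]
and $f_W=f$ is integral. On $L^j/L^{j+1}$ the map is multiplication by $1-\pi^{j-1}/p$, which is $1$ modulo $p$ for $j\geq3$.
\end{proof}

Choose $\varpi$ with $\varpi^{p-1}=-\pi$, and put $\cO=\bZ_p[\varpi]$ and $\cW=W^\circ+L^p(S^1)$. Each $W\in\cW$ is a presentation of $M_W$, and
\[ \partial W-1\equiv\alpha^{-1}(\pi+t^{p-1})\pmod{p^2,\ pt,\ t^p}. \]
So $\partial W-1$ is a unit times an Eisenstein polynomial of degree $p-1$. By Hensel's lemma it has exactly one root $\tau\in\cO$ with $\tau\equiv\varpi\pmod{\varpi^2}$. Put
\[ \kappa(W)=w(\tau)\in\bQ_p(\varpi). \]
Then $\CV(M_W)$ is the set of Galois conjugates of $\kappa(W)$. Near $\tau$ we have
\begin{equation}\label{eq:taylor}
\partial W(\tau+\varpi s)=1+\pi s\cdot(\text{unit}),\qquad
w(\tau+\varpi s)=\kappa(W)+\pi\varpi\sum_{m\geq2}a_m\frac{s^m}{m}
\end{equation}
for $v(s)>0$, where the $a_m$ lie in $\cO$ and $a_2$ is a unit.

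\begin{lemma}\label{lem:vary}
Let $W\in\cW$, and let $\delta\in L^j$ have image $ct^j$ in $L^j/L^{j+1}$. If $j\geq p+2$, or if $j=p>2$, then
\[ \kappa(W+\delta)-\kappa(W)\equiv c\varpi^j\pmod{\varpi^{j+1}}. \]
Consequently $\kappa(W+L^{p+2})=\kappa(W)+\varpi^{p+2}\cO$.
\end{lemma}

\begin{proof}
Let $d$ be the potential of $\delta$, and let $\tau'=\tau+\varpi s$ be the root belonging to $W+\delta$. The left side is $d(\tau')+(w(\tau')-w(\tau))$.

Since $j\geq3$, iterating the definition of $f_\delta$ gives
\[ d(\tau')=\sum_{m\geq0}(p\pi)^{-m}f_\delta([\pi^m]\tau'). \]
We have $v([\pi^m]\tau')\geq m+\epsilon$, so the $m$-th term has valuation at least $j\epsilon+m(j-2)$. Thus $d(\tau')\equiv c\varpi^j\pmod{\varpi^{j+1}}$.

Next, $v(s)\geq\epsilon$ and $v(m)\leq(m-1)\epsilon$, so \eqref{eq:taylor} gives $v(w(\tau')-w(\tau))\geq1+2v(s)$. For $j=p$ this exceeds $j\epsilon$. In general $\partial W(\tau')=\partial\delta(\tau')^{-1}$, so \eqref{eq:lead} and \eqref{eq:taylor} give $v(s)\geq(j-p)\epsilon$. Then $1+2v(s)\geq(2j-p-1)\epsilon$, which exceeds $j\epsilon$ for $j\geq p+2$.

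The last statement follows by successive approximation.
\end{proof}

\subsection{Odd primes}
\begin{prop}\label{prop:odd}
If $p$ is odd and $\alpha=1$, then $1+p\bZ_p$ acts simply transitively on $X^F$.
\end{prop}

\begin{proof}
Here $F=\mu$ and $R'=\hE{1}$. Each $A\in X^F$ has a presentation $W$ over $R'$ with $\partial W(0)=1+p$. An invariant class has its leading term in a degree $j\equiv1\pmod{p-1}$, so $W\in\cW$. Invariance also gives $\tau\in\varpi\bZ_p$ and $\kappa(W)\in\varpi\bQ_p$. By Lemma \ref{lem:estimate}, $\kappa(W)\equiv\tau^p/p\equiv-\varpi\pmod{\varpi^2}$.

So $\kappa(W)$ lies in $-\varpi(1+p\bZ_p)$. It is the only element of $\CV(A)$ in this set, so it depends only on $A$. We get a map
\[ \kappa\colon X^F\to-\varpi(1+p\bZ_p),\qquad\kappa(\psi^\lambda A)=\lambda^{-1}\kappa(A). \]
By Lemma \ref{lem:adm}(2) over $R'$, two inequivalent algebras have presentations whose difference has leading term $ct^j$ with $c$ a unit. Here $j=p$ or $j\geq2p-1\geq p+2$, so $\kappa$ separates the two algebras by Lemma \ref{lem:vary}. An injective equivariant map from a nonempty set to a torsor is a bijection.
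\end{proof}

\subsection{The prime $2$}
For $p=2$ we have $\varpi=-\pi$, and $\cW$ is the set of all $W$ with $\partial W(0)=-1$. Every residue algebra has a presentation in $\cW$, and it has a single critical value. So $\kappa$ is a function $X\to\bQ_2$ with $\kappa(\psi^\lambda A)=\lambda^{-1}\kappa(A)$.

\begin{prop}\label{prop:two}
The set $X$ is a disjoint union of four subsets, each of which $\kappa$ maps bijectively onto a coset of $16\bZ_2$. Every value of $\kappa$ is congruent modulo $16$ to an odd multiple of $2(\alpha-1)$.
\end{prop}

\begin{proof}
Choose $\delta_j\in L^j$ with leading term $t^j$. By Lemma \ref{lem:adm}(1), each $A$ has a presentation in exactly one of the four cosets
\[ W^\circ+c_2\delta_2+c_3\delta_3+L^4,\qquad c_2,c_3\in\{0,1\}. \]
This divides $X$ into four subsets. On each of them $\kappa$ is injective by Lemmas \ref{lem:adm}(2) and \ref{lem:vary}, and its image is a coset of $16\bZ_2$ by Lemma \ref{lem:vary}.

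Let $W\in\cW$. The coefficient of $t$ in $\partial W$ is odd and $\log(-1)=0$, so $w=\frac a2t^2+\cdots$ with $a$ odd. Therefore $f_W=bt^2+b't^3+\cdots$ with $b=a(1-\alpha)/2$. Since $[\pi](\varpi)=0$, we find
\[ w(\varpi)=f_W(\varpi)\equiv4b+8b'\pmod{16} \]
and
\[ \log\partial W(\varpi)=Df_W(\varpi)\equiv4(b+b')\pmod 8. \]
Write $\varpi=\tau+\varpi s$, where $s$ is even. The second congruence and \eqref{eq:taylor} give $s\equiv2(b+b')\pmod4$, and then $w(\varpi)-\kappa(W)\equiv8(b+b')\pmod{16}$. So $\kappa(W)\equiv-4b=2a(\alpha-1)\pmod{16}$.
\end{proof}

\begin{prop}\label{prop:exceptional}
If $p=2$ and $\alpha=1$, then $\kappa^{-1}(0)$ is a single orbit of $\bZ_2^\times$, with stabilizer $1+8\bZ_2$.
\end{prop}

\begin{proof}
The formal group law is multiplicative; put $x=\log(1+t)$. Choose $W\in\cW$ with $w=\frac12t^2+\cdots$. Then $f_W=O(t^3)$, so by Lemma \ref{lem:rezk} we can subtract an element of $L^3$ to obtain $U\in\cW$ with $f_U=0$. This equation forces the potential to be $x^2/2$. Hence
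\[ \partial U=-(1+t),\qquad\kappa(U)=0. \]
Comparing $\partial$ gives $\psi^aU=aU$ for $a\in\bZ_2^\times$, and $[3]^*U=9U$.

The stabilizer of $A=M_U$ thus consists of those $a$ for which $aU$ is admissible for $A$. Pullbacks of admissible classes are admissible, so the stabilizer contains $9$. Being closed, it contains $1+8\bZ_2$. The classes $2U$ and $6U$ have leading terms $t^2$ and $3t^2$, so it does not contain $3$ or $7$, by Lemma \ref{lem:adm}(1).

To exclude $5$ we use a torus of rank two. The class $\mathrm{pr}_1^*U$ is admissible, and $4U$ has leading term $2t^2$. So there is an admissible class
\[ W=\mathrm{pr}_1^*U+4\,\mathrm{pr}_2^*U+\delta,\qquad\delta\in L^3. \]
Let $c_0t_1^3+c_1t_1^2t_2+c_2t_1t_2^2+c_3t_2^3$ be the image of $\delta$ in $L^3/L^4$. Restricting to the first circle shows that $c_0$ is even. In $C(\tilde W)$ the relation $\partial_1W=1$ shows that $2$ has leading term $t_1$ in $\gr C=\bF_2[t_1,t_2]$. The other relation is
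\begin{equation}\label{eq:second}
(1+t_2)^4\,\partial_2\delta=1.
\end{equation}
Its part of degree $2$ in $\gr C$ is $c_1t_1^2+c_3t_2^2=0$. So $c_1$ and $c_3$ are even too, and by Lemma \ref{lem:adm}(1) we may assume $c_0=c_1=c_3=0$.

Now the potential of $\delta$ is $d=c_2t_1t_2^2+d_4+O(t^5)$, with $d_4$ of degree $4$. The quartic part of $f_\delta$ is $-3d_4-c_2(t_1^2t_2^2+2t_1t_2^3)$, so $d_4$ is integral. We have
\[ \partial_2\delta=1+2c_2t_1t_2(1+t_2)+\partial d_4/\partial t_2+O(t^4), \]
and the coefficient of $t_1^2t_2$ in $\partial d_4/\partial t_2$ is even. So the only terms of \eqref{eq:second} that contribute to the monomial $t_1^2t_2$ in $\gr C$ are $4t_2$ and $2c_2t_1t_2$. Hence $c_2$ is odd. Restricting $W$ to the diagonal gives an admissible class which differs from $5U$ by a class with leading term $c_2t^3$. By Lemma \ref{lem:adm}(1), $5U$ is not admissible.

The stabilizer is therefore $1+8\bZ_2$, and the orbit of $A$ has four elements. By Proposition \ref{prop:two} it is all of $\kappa^{-1}(0)$.
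\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{s:proof}
The covering statement is Proposition \ref{prop:cover}, and Theorem \ref{thm:B}(2) then follows from Corollary \ref{cor:descent}. It remains to find the orbits and stabilizers of $1+p\bZ_p$ on $X^F$.

Suppose $n\geq2$. For $m\geq1$ and $j=m(p^n-1)+1$, the group $V_j^F$ contains the $m+1$ monomials
\[ v_n^{a+pb}\,q_0^{1+a(p^n-1)}\,q_1^{b(p^n-1)},\qquad a+b=m. \]
The group $1+p^2\bZ_p$ has rank one and acts trivially on each $V_j$. So there are $2^{\aleph_0}$ orbits by Lemma \ref{lem:count}. The stabilizers are trivial by Corollary \ref{cor:free}.

If $n=1$ and $p$ is odd, there is one free orbit by Proposition \ref{prop:odd}.

Finally let $n=1$ and $p=2$, so that $F$ is trivial and $\alpha=1$. By Proposition \ref{prop:two}, $\kappa\colon X\to16\bZ_2$ is onto and four-to-one. The group $\bZ_2^\times$ acts simply transitively on $2^m\bZ_2^\times$. So for each $m\geq4$ there are exactly four orbits with $v(\kappa)=m$, and they are free. By Proposition \ref{prop:exceptional} there is one further orbit, with stabilizer $1+8\bZ_2$. This proves both theorems.\qed

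\begin{remark}\label{rem:gap}
The argument in \cite[\S6]{An} shows that each uniqueness obstruction vanishes in the topological Hochschild cohomology, over $S$, of a certain Postnikov section of connective Morava $K$-theory $k(n)$. So the two structures separated by the obstruction become equivalent on the next Postnikov section. One structure is then transported along this equivalence. But nothing makes the transported structure agree with the other one beyond that section, and the difference can reappear at a later Postnikov stage.

These later obstructions cannot be removed by inverting $v_n$. As Ausoni and Rognes note for $ku/p$ \cite[\S2]{AuRo}, the connective and periodic problems are the same: connective cover and $K(n)$-localization are inverse equivalences between the two moduli spaces. In particular Theorems \ref{thm:A} and \ref{thm:B} also describe the $S$-algebra structures on $k(n)$.
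\end{remark}

\section{$2$-periodic Morava $K$-theory}\label{s:2periodic}
\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition \ref{prop:cover} we must count the orbits of $\bG$ on $X$. The group $\bG$ is compact $p$-adic analytic, since it has a subgroup of finite index which is closed in the Morava stabilizer group.

If $n\geq2$, let $G'$ be the open subgroup acting trivially on $k$, $\ft$ and $K_2$. It has finite rank, while $\dim V_j\to\infty$. So Lemma \ref{lem:count} gives $2^{\aleph_0}$ orbits. If $n=1$ and $k\neq\bF_p$, the lemma applies with $G'=1+p^2\bZ_p$, because $|V_j|=|k|>p$.

Now let $n=1$ and $k=\bF_p$, so that $\bG=\bZ_p^\times$. Suppose $p$ is odd. By Lemma \ref{lem:vary}, $\kappa(\cW)$ contains a nonempty open subset of $\bQ_p(\varpi)$. This field has dimension $p-1\geq2$ over $\bQ_p$, so $\kappa(\cW)$ meets $2^{\aleph_0}$ lines through the origin away from $0$. If $M_W$ and $M_{W'}$ lie in the same orbit, then $\kappa(W')$ is a $\bZ_p^\times$-multiple of a Galois conjugate of $\kappa(W)$. Each orbit therefore accounts for finitely many of these lines, and there are $2^{\aleph_0}$ orbits.

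For $p=2$ we use Proposition \ref{prop:two}. If $\alpha\equiv1\pmod8$, then $\kappa$ is a four-to-one map onto $16\bZ_2$, and there are $\aleph_0$ orbits as in \S\ref{s:proof}. Otherwise $\kappa$ maps $X$ onto the single free orbit $2(\alpha-1)\bZ_2^\times$, and the number of orbits in $X$ is the size of a fiber of $\kappa$. If $\alpha\equiv5\pmod8$, the image $8\bZ_2^\times$ is one coset of $16\bZ_2$, so the fibers have four elements. If $\alpha\equiv3\pmod4$, the image $4\bZ_2^\times$ is a union of two cosets, so the fibers have two elements.
\end{proof}

\end{document}
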